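\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\CacAP}{\mathrm{CacAP}}

\title{Connectivity Augmentation Below Factor $2$:\\ Four Links at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the \emph{Connectivity Augmentation} Problem ($\CAP$) one has to
raise the edge connectivity of a graph by one, using as few links as possible
from a given list. The problem reduces to the case where the graph is a cactus
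($\CacAP$). The first approximation factor below $2$, namely
$2\ln(4)-\frac{967}{1120}+\eps\approx 1.909$, was obtained by a tailored analysis
of an LP-rounding algorithm for Steiner tree [Byrka, Grandoni and Jabal
Ameli'20]. Better factors are known today. Their proofs rely either on the same
Steiner tree machinery or on substantial decomposition theorems.

We give a short and self-contained proof that $\CacAP$ has a deterministic
$1.9$ approximation. The classical $2$ approximation solves a directed version of
the problem exactly. Our algorithm first buys up to four links at a time, for as
long as this lowers the directed optimum by more than the number of links bought.
A counting argument shows that, when no such purchase is left, the directed
optimum is at most $3/2$ times the undirected one. The only facts about minimum
cuts that the analysis uses are that they can be complemented and uncrossed.
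\end{abstract}

\section{Introduction}

A recurring task in \emph{Survivable Network Design} is to make a given network
tolerate one more edge failure. This is formalized by the \emph{Connectivity
Augmentation Problem} ($\CAP$). An instance consists of a $k$-edge-connected graph
$G=(V,E)$ and a set $L$ of node pairs, called \emph{links}. A set $A\subseteq L$ is
\emph{feasible} if adding its links to $G$ as new edges gives a
$(k+1)$-edge-connected graph. We assume that $L$ is feasible, and we denote by
$OPT$ a feasible set of minimum size.

The representation of minimum cuts by Dinitz, Karzanov and Lomonosov~\cite{DKL76}
turns any $\rho$ approximation for the case where $k=2$ and $G$ is a
cactus\footnote{A \emph{cactus} is a connected multigraph with each edge on exactly
one cycle. Two parallel edges count as a cycle.} into a $\rho$ approximation for
$\CAP$. This case is the \emph{Cactus Augmentation Problem} ($\CacAP$). It contains
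the \emph{Tree Augmentation Problem} ($\TAP$), where $k=1$ and $G$ is a tree.

A factor of $2$ for these problems is classical~\cite{FJ81,KT93}. For $\CacAP$ it
was first improved by Byrka, Grandoni and Jabal Ameli~\cite{BGJ20}. Their main
theorem gives, for every constant $\eps>0$, a polynomial-time
$2\ln(4)-\frac{967}{1120}+\eps$ approximation.

\subsection{Our Results and Techniques}

We give an elementary proof of that theorem, in a slightly stronger form.

\begin{theorem}\label{thr:main}
$\CacAP$ has a deterministic polynomial-time $\frac{19}{10}$ approximation
algorithm.
\end{theorem}

\begin{corollary}\label{cor:main}
$\CacAP$ and $\CAP$ can be approximated in polynomial time within a factor
$2\ln(4)-\frac{967}{1120}+\eps$, for every $\eps\geq 0$.
\end{corollary}
\begin{proof}
One has $2\ln(4)-\frac{967}{1120}>2.77-0.87=1.9$. For $\CAP$, apply the reduction
of~\cite{DKL76} first.
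\end{proof}

The starting point is the classical way to get a factor $2$ (see
Section~\ref{sec:directed}). Fix a root, replace each link by two opposite arcs,
and ask for the fewest arcs such that every minimum cut avoiding the root is
entered by one of them. This problem can be solved exactly. Let $\tau(A)$ be its
optimum for the cuts that remain after buying a set $A$ of links. Then $A$ can be
completed to a solution of size at most $|A|+\tau(A)$, and
$\tau(\emptyset)\leq 2|OPT|$. Our algorithm adds up to four links to $A$ whenever
this decreases $|A|+\tau(A)$.

The analysis (see Section~\ref{sec:apx}) has three steps.
\begin{enumerate}\itemsep0pt
\item If no remaining cut separates the heads of some arcs of a directed solution,
then all but one of these arcs can be discarded.
\item Each arc can be assigned to a link of $OPT$ that no cut separates from its
head. In the same way, each link that receives two arcs can be assigned to another
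link of $OPT$.
\item If a link receives three objects (arcs or links), then a star of at most
four links around it is worth buying. Otherwise, counting gives
$\tau(A)\leq\frac32|OPT|$.
\end{enumerate}
Thus $\tau$ goes from at most $2|OPT|$ down to at most $\frac32|OPT|$, at a price of
at most $\frac45$ links per unit. This gives the factor
$\frac32+\frac45\cdot\frac12=\frac{19}{10}$.

Several ingredients are borrowed. Trading the arcs of a directed $2$ approximation
for undirected links is the strategy of Traub and Zenklusen~\cite{TZ23}, which
descends from the relative greedy algorithms in~\cite{Z96,CN13,TZ21}. Buying
constant-size sets of links, and deriving a lower bound on $|OPT|$ when none is
profitable, was done by G\'alvez, Grandoni, Jabal Ameli and Sornat~\cite{GGJS19}
for cycles and by Nutov~\cite{N20} for leaf-to-leaf instances (see
also~\cite{GSS21}). The relation used in Step~2 is the inseparability relation
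of~\cite{N20}, which expresses in terms of cuts the crossing of links in the
reduction to Steiner tree of Basavaraju et al.~\cite{BFGMRS14}. The exact
solvability of the directed problem is due to Frank~\cite{F79,F99}, and Step~1 is
a standard uncrossing argument. Our contribution is to observe that Step~1,
applied to the \emph{remaining} cuts, makes constant-size purchases work on
arbitrary instances, and to analyze them through the assignment of Steps~2 and~3.
The proof of Theorem~\ref{thr:main} uses none of these papers as a black box.

\subsection{Related Work}

Our factor is not the best one known: the aim here is simplicity. We therefore
recall what the other routes below $2$ require.

The proof in~\cite{BGJ20} reduces $\CacAP$ to Steiner tree~\cite{BFGMRS14} and
refines the witness tree analysis of iterative randomized rounding~\cite{BGRS13}.
Angelidakis, Hyatt-Denesik and Sanit\`a~\cite{AHS23} simplified this analysis and
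obtained $1.892$, later improved to $1.8596$ in~\cite{HJS23}. To our knowledge,
\cite{AHS23} is the simplest earlier proof of the theorem of~\cite{BGJ20}. It
still needs the reduction, a decomposition into components with few terminals, a
hypergraphic LP, the marking lemmas of~\cite{BGRS13}, and a witness tree
construction. Nutov~\cite{N20} gave another simple argument, which combines a
relative greedy algorithm with the $\ln(4)+\eps$ approximation of~\cite{BGRS13} as
a black box. Its factor $1.942$ does not reach that of~\cite{BGJ20}.

Cecchetto, Traub and Zenklusen~\cite{CTZ21} achieve $1.393$ by a much longer
argument, based on decomposing the instance and on LP rounding. Traub and
Zenklusen~\cite{TZ23} achieve $1+\ln(2)+\eps$, and then $1.5+\eps$, even with link
weights. Their exchange steps involve unboundedly many links. Finding a good one
takes a structure theory for directed solutions, a decomposition theorem for
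$OPT$, and a dynamic program. Our argument needs none of these, but it is limited
to the unweighted problem.

\section{Directed Covers and Connectivity Augmentation}
\label{sec:directed}

This section contains classical material, with proofs. We first relate $\CacAP$ to
a directed covering problem (Section~\ref{sec:reduction}), and then solve that
problem exactly (Section~\ref{sec:exact}).

\subsection{A Reduction to Directed Covers}
\label{sec:reduction}

Fix a $\CacAP$ instance $(G=(V,E),L)$. Links are treated as $2$-element subsets of
$V$. By a \emph{cut} we always mean a set $S\subseteq V$ with exactly two edges of
$G$ between $S$ and $V\setminus S$. A link $\ell$ \emph{covers} $S$ if
$|\ell\cap S|=1$. For $A\subseteq L$, let $\calC(A)$ be the family of cuts covered
by no link of $A$. Since $G$ is $2$-edge-connected, $A$ is feasible iff
$\calC(A)=\emptyset$.

\begin{remark}\label{rem:list}
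Deleting two edges from $G$ leaves at most two components, and every cut arises as
such a component. Hence there are at most $|E|^2$ cuts, and they can be listed in
polynomial time.
\end{remark}

\begin{lemma}\label{lem:uncross}
The family $\calC(A)$ is closed under complement. If $S,S'\in\calC(A)$ satisfy
$S\cap S'\neq\emptyset$ and $S\cup S'\neq V$, then $S\cap S'$ and $S\cup S'$ belong
to $\calC(A)$.
\end{lemma}
\begin{proof}
Let $d(U)$ count the edges of $G$ and the links of $A$ with exactly one end in $U$.
For $\emptyset\neq U\neq V$ one has $d(U)\geq 2$, with equality iff $U\in\calC(A)$.
The two claims follow from $d(U)=d(V\setminus U)$ and from submodularity:
$d(S\cap S')+d(S\cup S')\leq d(S)+d(S')=4$.
\end{proof}

Each link $\{u,v\}\in L$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The arc $(u,v)$
\emph{enters} a set $S$ if its head $v$ is in $S$ and its tail $u$ is not. A
\emph{directed cover} of a set family $\calF$ is a set $D$ of arcs such that every
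member of $\calF$ is entered by some arc of $D$. The family $\calF$ is
\emph{intersecting} if $S\cap S'\in\calF$ and $S\cup S'\in\calF$ for all
$S,S'\in\calF$ with $S\cap S'\neq\emptyset$.

Fix a root $r\in V$, and let $\calF(A):=\{S\in\calC(A): r\notin S\}$. This family is
intersecting by Lemma~\ref{lem:uncross}. We let $\tau(A)$ be the minimum size of a
directed cover of $\calF(A)$.

\begin{lemma}\label{lem:two}
For every $A\subseteq L$ one has $\tau(A)\leq 2|OPT|$. If $D$ is a directed cover of
$\calF(A)$, then $A$ together with the links underlying $D$ is feasible.
\end{lemma}
\begin{proof}
Every cut is covered by a link of $OPT$, hence entered by one of the two arcs of
that link. For the second claim, let $S\in\calC(A)$. One of $S$ and $V\setminus S$
is in $\calF(A)$, so it is entered by an arc of $D$. The underlying link covers $S$.
\end{proof}

\subsection{Optimal Directed Covers via Uncrossing}
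\label{sec:exact}

We call $X\subseteq V$ \emph{unsplit} in $\calF$ if every member of $\calF$ that
meets $X$ contains $X$. The next lemma is used twice: here to compute $\tau$, and
in Section~\ref{sec:apx} to show that $\tau$ decreases.

\begin{lemma}\label{lem:oneArc}
Let $X$ be unsplit in an intersecting family $\calF$. Then an inclusion-wise
minimal directed cover $D$ of $\calF$ has at most one arc with head in $X$.
\end{lemma}
\begin{proof}
Suppose that two distinct arcs $a,a'\in D$ have their heads in $X$. By minimality
there are $S,S'\in\calF$ such that $a$ is the only arc of $D$ entering $S$, and $a'$
is the only one entering $S'$. Both sets meet $X$, so both contain $X$. Hence
$S\cup S'\in\calF$, and some $b\in D$ enters $S\cup S'$. By symmetry assume that the
head of $b$ is in $S$. Then $b$ enters $S$, so $b=a$. Now $a$ has its head in
$X\subseteq S'$ and its tail outside $S'$. Thus $a$ enters $S'$, a contradiction.
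\end{proof}

The following is the unit-cost case of Frank's algorithm~\cite{F79,F99}.

\begin{lemma}\label{lem:exact}
Given an explicit list of an intersecting family $\calF$ that has a directed cover,
one can compute a directed cover of minimum size in polynomial time.
\end{lemma}
\begin{proof}
For a set $B$ of arcs, let $\calF_B$ consist of the members of $\calF$ that no arc
of $B$ enters. This family is intersecting, since an arc entering $S\cap S'$ or
$S\cup S'$ enters $S$ or $S'$.

If $\calF$ is empty, return $\emptyset$. Otherwise let $X$ be an inclusion-wise
minimal member of $\calF$, and let $B\neq\emptyset$ be the set of all arcs entering
$X$. The set $X$ is unsplit in $\calF$: if $S\in\calF$ meets $X$, then
$S\cap X\in\calF$, so $S\cap X=X$. Recursively compute a minimum directed cover $D$
of $\calF_B$. Then $B$ is a directed cover of $\calF_D$. Prune it to an
inclusion-wise minimal one $B'$, and return $D\cup B'$, which is a directed cover of
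$\calF$.

All arcs of $B'$ have their heads in $X$, so $|B'|\leq 1$ by Lemma~\ref{lem:oneArc}.
On the other hand, any directed cover of $\calF$ needs an arc of $B$ to enter $X$,
and at least $|D|$ arcs outside $B$ to enter the members of $\calF_B$. So the
returned cover is optimal. There is a single recursive call, on a strictly smaller
family, hence the running time is polynomial.
\end{proof}

\section{A Simple $\CacAP$ Approximation Algorithm}
\label{sec:apx}

We say that $K\subseteq L$ is \emph{improving} for $A\subseteq L$ if
\[
|K|\leq 4\qquad\text{and}\qquad \tau(A\cup K)\leq\tau(A)-|K|-1 .
\]
The algorithm is as follows.
\begin{enumerate}\itemsep0pt
\item Start with $A=\emptyset$. While some $K$ is improving for $A$, replace $A$ by
$A\cup K$.
\item Compute a minimum directed cover $D$ of $\calF(A)$. Return the set $APX$
consisting of $A$ and the links underlying $D$.
\end{enumerate}
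By Lemma~\ref{lem:two}, $APX$ is feasible and there are at most $2|OPT|$ iterations.
Each iteration evaluates $\tau$ on $O(|L|^4)$ sets, which takes polynomial time by
Remark~\ref{rem:list} and Lemma~\ref{lem:exact}.

From now on $A$ and $D$ denote the final sets, so $|D|=\tau(A)$ and no set is
improving for $A$. In Section~\ref{sec:assign} we distribute the arcs of $D$ among
the links of $OPT$. In Section~\ref{sec:analysis} we use this to bound $|D|$, and
then $|APX|$.

\subsection{An Assignment Scheme}
\label{sec:assign}

\begin{definition}
A link $\ell$ \emph{touches} a set $Z\subseteq V$ if every $S\in\calC(A)$ with
$\ell\subseteq S$ meets $Z$.
\end{definition}

The reduction to Steiner tree~\cite{BFGMRS14,BGJ20} rests on the connectivity of an
auxiliary graph on nodes and links. We only need, in effect, that nothing is
isolated.

\begin{lemma}\label{lem:touch}
Let $Z\subseteq V$ be nonempty and disjoint from some cut in $\calC(A)$. Then $Z$ is
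touched by a link $\ell\in OPT$ with $\ell\not\subseteq Z$.
\end{lemma}
\begin{proof}
Let $S$ be inclusion-wise maximal among the cuts of $\calC(A)$ disjoint from $Z$,
and let $\ell\in OPT$ cover $S$. One end of $\ell$ is in $S$, so
$\ell\not\subseteq Z$. Suppose that some $S'\in\calC(A)$ contains $\ell$ and is
disjoint from $Z$. Then $S$ and $S'$ share an end of $\ell$, and $S\cup S'$ is
disjoint from $Z\neq\emptyset$. By Lemma~\ref{lem:uncross}, $S\cup S'\in\calC(A)$.
This cut also contains the end of $\ell$ outside $S$, contradicting the maximality
of $S$.
\end{proof}

Assume that $D\neq\emptyset$, so that $\calC(A)\neq\emptyset$. We apply
Lemma~\ref{lem:touch} first to arcs and then to links.

\paragraph{Arcs.} Let $a\in D$ have head $v$. Since $\calC(A)$ is closed under
complement, one of its cuts avoids $v$. So we can choose a link of $OPT$ that
touches $\{v\}$, and call it the \emph{owner} of $a$. For $\ell\in OPT$, let
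$w(\ell)$ be the number of arcs that $\ell$ owns. We call $\ell$ \emph{heavy} if
$w(\ell)\geq 2$.

\paragraph{Heavy links.} Let $\ell$ be heavy, so that $\tau(A)=|D|\geq 2$. If $\ell$
covered all of $\calC(A)$, then $\tau(A\cup\{\ell\})=0$ and $\{\ell\}$ would be
improving. So some cut in $\calC(A)$ is not covered by $\ell$, and this cut or its
complement is disjoint from $\ell$. Taking $Z=\ell$, we can choose a link of
$OPT\setminus\{\ell\}$ that touches $\ell$, and call it the \emph{parent} of
$\ell$.\footnote{The parent relation may have cycles. This plays no role.} For any
$\ell\in OPT$, let $s(\ell)$ be the number of its \emph{children}, i.e., of heavy
links whose parent is $\ell$.

\medskip
The next lemma is the core of the proof.

\begin{lemma}\label{lem:load}
For every $\ell\in OPT$, $w(\ell)+s(\ell)\leq 2$.
\end{lemma}
\begin{proof}
Suppose that $w(\ell)+s(\ell)\geq 3$. Then $\ell$ has at least
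$j:=\max\{0,3-w(\ell)\}$ children. Let $K$ consist of $\ell$ and $j$ of its children,
so $|K|=j+1\leq 4$. Let $D_K\subseteq D$ be the set of arcs owned by links of $K$,
and let $X$ be the set of their heads. Since children are heavy,
\[
|D_K|\geq w(\ell)+2j\geq j+3=|K|+2 .
\]

We claim that $X$ is unsplit in $\calC(A\cup K)$. Let
$S\in\calC(A\cup K)\subseteq\calC(A)$. Since $\ell$ does not cover $S$, it lies in $S$
or in $V\setminus S$. Suppose that $\ell\subseteq S$. Every child in $K$ is touched by
$\ell$, so it meets $S$. It does not cover $S$, so it is contained in $S$. Hence $S$
contains all the links of $K$. For each $v\in X$ one of these links touches $\{v\}$,
so $X\subseteq S$. If $\ell\subseteq V\setminus S$, the same argument applied to the
cut $V\setminus S$ gives $X\cap S=\emptyset$. This proves the claim.

Now $D$ is a directed cover of $\calF(A\cup K)\subseteq\calF(A)$. Prune it to an
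inclusion-wise minimal one. By the claim and Lemma~\ref{lem:oneArc}, at most one arc
of $D_K$ survives. Therefore
\[
\tau(A\cup K)\leq |D|-(|D_K|-1)\leq\tau(A)-|K|-1 .
\]
So $K$ is improving for $A$, a contradiction.
\end{proof}

\subsection{Analysis of the Approximation Factor}
\label{sec:analysis}

\begin{lemma}\label{lem:final}
$\tau(A)\leq\frac32|OPT|$.
\end{lemma}
\begin{proof}
Recall that $\tau(A)=|D|$, so we may assume $D\neq\emptyset$. Let $h$ be the number of
heavy links. Each arc of $D$ has one owner and each heavy link has one parent, so
Lemma~\ref{lem:load} gives
\[
|D|+h=\sum_{\ell\in OPT}\bigl(w(\ell)+s(\ell)\bigr)\leq 2|OPT| .
\]
By the same lemma a heavy link owns exactly two arcs. Every other link owns at most
one, so $|D|-h\leq|OPT|$. Adding the two inequalities gives $2|D|\leq 3|OPT|$.
\end{proof}

It remains to pay for the links in $A$.

\begin{proof}[Proof of Theorem~\ref{thr:main}]
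We have seen that the algorithm returns a feasible solution in polynomial time. An
iteration that buys $K$ lowers $\tau$ by at least $|K|+1\geq\frac54|K|$, since
$|K|\leq 4$. Summing over the iterations,
$|A|\leq\frac45\bigl(\tau(\emptyset)-\tau(A)\bigr)$. By Lemmas~\ref{lem:two}
and~\ref{lem:final},
\[
|APX|\leq|A|+\tau(A)\leq\frac45\,\tau(\emptyset)+\frac15\,\tau(A)
\leq\Bigl(\frac45\cdot 2+\frac15\cdot\frac32\Bigr)|OPT|=\frac{19}{10}\,|OPT| .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AHS23}
H.~Angelidakis, D.~Hyatt-Denesik, and L.~Sanit\`a.
Node connectivity augmentation via iterative randomized rounding.
\emph{Mathematical Programming}, 2023. arXiv:2108.02041.

\bibitem{BFGMRS14}
M.~Basavaraju, F.~V. Fomin, P.~A. Golovach, P.~Misra, M.~S. Ramanujan, and
S.~Saurabh.
Parameterized algorithms to preserve connectivity.
In \emph{ICALP}, 2014.

\bibitem{BGJ20}
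J.~Byrka, F.~Grandoni, and A.~Jabal Ameli.
Breaching the 2-approximation barrier for connectivity augmentation: a reduction to
Steiner tree.
In \emph{STOC}, 2020. arXiv:1911.02259.

\bibitem{BGRS13}
J.~Byrka, F.~Grandoni, T.~Rothvo\ss, and L.~Sanit\`a.
Steiner tree approximation via iterative randomized rounding.
\emph{Journal of the ACM}, 60(1), 2013.

\bibitem{CTZ21}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger
approaches.
In \emph{STOC}, 2021. arXiv:2012.00086.

\bibitem{CN13}
N.~Cohen and Z.~Nutov.
A $(1+\ln 2)$-approximation algorithm for minimum-cost 2-edge-connectivity
augmentation of trees with constant radius.
\emph{Theoretical Computer Science}, 489--490, 2013.

\bibitem{DKL76}
E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of the system of minimum edge cuts in a graph.
In \emph{Studies in Discrete Optimization}, Nauka, 1976.

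\bibitem{F79}
A.~Frank.
Kernel systems of directed graphs.
\emph{Acta Scientiarum Mathematicarum (Szeged)}, 41, 1979.

\bibitem{F99}
A.~Frank.
Increasing the rooted-connectivity of a digraph by one.
\emph{Mathematical Programming}, 84, 1999.

\bibitem{FJ81}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
\emph{SIAM Journal on Computing}, 10(2), 1981.

\bibitem{GGJS19}
W.~G\'alvez, F.~Grandoni, A.~Jabal Ameli, and K.~Sornat.
On the cycle augmentation problem: hardness and approximation algorithms.
In \emph{WAOA}, 2019.

\bibitem{GSS21}
W.~G\'alvez, F.~Sanhueza-Matamala, and J.~A. Soto.
Approximation algorithms for vertex-connectivity augmentation on the cycle.
In \emph{WAOA}, 2021. arXiv:2111.02234.

\bibitem{HJS23}
D.~Hyatt-Denesik, A.~Jabal Ameli, and L.~Sanit\`a.
Finding almost tight witness trees.
In \emph{ICALP}, 2023. arXiv:2211.12431.

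\bibitem{KT93}
S.~Khuller and R.~Thurimella.
Approximation algorithms for graph augmentation.
\emph{Journal of Algorithms}, 14(2), 1993.

\bibitem{N20}
Z.~Nutov.
Approximation algorithms for connectivity augmentation problems.
arXiv:2009.13257, 2020.

\bibitem{TZ21}
V.~Traub and R.~Zenklusen.
A better-than-2 approximation for weighted tree augmentation.
In \emph{FOCS}, 2021. arXiv:2104.07114.

\bibitem{TZ23}
V.~Traub and R.~Zenklusen.
A $(1.5+\eps)$-approximation algorithm for weighted connectivity augmentation.
In \emph{STOC}, 2023. arXiv:2209.07860.

\bibitem{Z96}
A.~Zelikovsky.
Better approximation bounds for the network and Euclidean Steiner tree problems.
Technical Report CS-96-06, University of Virginia, 1996.

\end{thebibliography}

\end{document}
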